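# A telescoping proof of the Alev–Parzanchevski bound for the sequential sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alev and Parzanchevski bounded the second singular value of the sequential sweep (systematic scan) by a product formula in conditional correlations. We prove their theorem by writing down the definition of these correlations once per coordinate and telescoping. The proof uses only basic properties of conditional expectation. The same lines prove their entropy theorem and their bound for coloured walks. We also show that the product formula is sharp, correct an index in the printed statement, and prove a complementary bound.

## 1. The theorem

Let $X=(X_1,\dots,X_n)$ be a random vector whose law $\pi$ has finite support. This is the same object as a weighted $n$-partite simplicial complex. The facets are the points of the support, and passing to a link means conditioning on some coordinates.

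Norms are taken in $L^2(\pi)$. For $S\subseteq[n]$, put $E_Sg=\mathbb E[g\mid X_S]$. Each $E_S$ is an orthogonal projection, and the tower property says
$$E_SE_T=E_TE_S=E_S\qquad(S\subseteq T).$$
We abbreviate $E_{\{j,\dots,n\}}$ to $E_{\ge j}$, and similarly for $E_{\le j}$.

The update of coordinate $j$ and the *sequential sweep* are
$$Q_j=E_{[n]\setminus\{j\}},\qquad P=Q_1Q_2\cdots Q_n.$$
Let $\sigma$ be the second singular value of $P$, that is, its norm on mean-zero functions. The spectral gap is $1-\sigma$. Every other scan order reduces to this one by relabelling.

For disjoint $I,J,S\subseteq[n]$, let $\rho(I,J\mid S)$ be the least $\rho\in[0,1]$ such that
$$\operatorname{Var}_\alpha\big(\mathbb E_\alpha[h(X_I)\mid X_J]\big)\le\rho^2\operatorname{Var}_\alpha\big(h(X_I)\big)\tag{1}$$
for every function $h$ and every possible value $\alpha$ of $X_S$. The subscript $\alpha$ means conditioning on $X_S=\alpha$.

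The operator $h\mapsto\mathbb E_\alpha[h(X_I)\mid X_J]$ is the *coloured walk* $C_\alpha^{J\to I}$ of [AP], and its adjoint is $C_\alpha^{I\to J}$. Hence
$$\rho(I,J\mid S)=\max_\alpha\sigma_2(C_\alpha^{I\to J})=\rho(J,I\mid S).$$
The parameter called $\varepsilon^{[j-1]\to j}$ in [AP] is
$$\rho_j=\rho\big([j-1],\{j\}\mid\{j+1,\dots,n\}\big).$$
For $\varepsilon_0,\dots,\varepsilon_{n-2}\in[0,1]$, the law $\pi$ is *$\vec\varepsilon$-product* if $\rho(\{i\},\{j\}\mid S)\le\varepsilon_{|S|}$ for all $S$ and all distinct $i,j\notin S$.

**Theorem 1** (Alev–Parzanchevski [AP, §3]).

(a) *For every $\pi$,*
$$\sigma^2\le1-\prod_{j=2}^n(1-\rho_j^2).$$

(b) *If $\pi$ is $\vec\varepsilon$-product, then*
$$\sigma^2\le1-\prod_{j=2}^n\prod_{p=0}^{j-2}(1-\varepsilon_{n-j+p}^2).$$

Taking square roots gives the bounds on the spectral gap. If all $\varepsilon_k\le\varepsilon$, then (b) gives $\sigma^2\le\binom n2\varepsilon^2$, so the gap is at least $1-n\varepsilon/\sqrt2$.

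In (b), the statement in [AP] prints $\varepsilon_p$ where the proof there yields $\varepsilon_{n-j+p}$. The printed inequality is false, as a four-point example in Section 5 shows. That section also proves the differently printed spectral-gap form of (b) literally. So each of the four displays in the original theorem is either proved here as printed, or refuted and proved in corrected form.

## 2. Previous proofs and what is new

The proof in [AP] follows Amit's treatment of the Gaussian case [A]. It has four components.

1. The theorem of Smith, Solmon and Wagner [SSW] is quoted. It bounds a product of projections in terms of the angle between each range and the intersection of the preceding ranges.
2. These intersections are identified by an induction and a line-graph argument, assuming that links are connected.
3. The angles are bounded by the $\rho_j$, using Garland's method.
4. A double recursion bounds coloured walks by pairwise correlations. This gives (b), and it supplies the connectivity used in step 2.

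Alev and Parzanchevski also remark that their entropy proof [AP, §4] could be adapted to give (a), but they do not carry this out. That proof is an induction over complexes. It identifies the marginal and conditional laws of an evolved measure $\mu P$ in terms of coloured walks and sweeps in links.

We know of no other proof. Later bounds for the sweep, due to Gaitonde and Mossel [GM] and Blanca and Rafid [BR], start from the Glauber spectral gap or from approximate tensorization, and are different statements.

**What is new.** Our main contribution is the proof in Section 3. It follows the single function $Pf$ as its coordinates are revealed from last to first. The key observation is this:

> Conditioned on $X_j,\dots,X_n$, the function $Pf$ has the same expectation as a function that does not depend on $X_j$ and has norm at most $\|f\|$.

Definition (1) therefore applies directly at every step. Components 1–3 disappear, and component 4 becomes a second use of the same inequality. There are no angles, intersections of subspaces or connectivity assumptions. Unlike the route suggested in the remark of [AP], the proof needs no sweeps in links and no conditional laws of evolved measures.

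The underlying principle, that each new observation explains at most a fixed fraction of what remains unexplained, is old. It appears in Peyre's "$N$ against 1" theorem for maximal correlation [P], of which (4) below is a version. It also appears in the Evans–Schulman method as presented by Polyanskiy and Wu [PW], and it is implicit in the inductions of [SSW] and [AP, §4]. We do not rely on any of these results.

Section 3 is the whole proof of Theorem 1. Sections 4 and 5 are supplements. To our knowledge, the sharpness statement, the counterexample and Theorem 2 given there are also new.

## 3. Proof of Theorem 1

Let $g$ be a function of $X_{I\cup S}$. Once $X_S$ is fixed, $g$ is a function of $X_I$. Averaging (1) over $\alpha$ therefore gives
$$\|E_{J\cup S}\,g\|^2-\|E_Sg\|^2\le\rho(I,J\mid S)^2\,\big(\|g\|^2-\|E_Sg\|^2\big).\tag{2}$$
If $\|g\|\le1$, we may replace $\|g\|^2$ by $1$ and rearrange:
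$$1-\|E_{J\cup S}\,g\|^2\ge\big(1-\rho(I,J\mid S)^2\big)\big(1-\|E_Sg\|^2\big).\tag{3}$$

**Proof of (a).** Let $f$ have mean zero and norm one, and let $2\le j\le n$. The function $g=Q_j\cdots Q_nf$ has norm at most one and does not depend on $X_j$. Since $Pf=Q_1\cdots Q_{j-1}g$, the tower property gives $E_{\ge j}Pf=E_{\ge j}g$ and $E_{\ge j+1}Pf=E_{\ge j+1}g$. So (3), with $I=[j-1]$, $J=\{j\}$ and $S=\{j+1,\dots,n\}$, reads
$$1-\|E_{\ge j}Pf\|^2\ge(1-\rho_j^2)\big(1-\|E_{\ge j+1}Pf\|^2\big).$$
Chain these inequalities for $j=2,\dots,n$. At one end, $E_{\ge2}Pf=Q_1Pf=Pf$. At the other, $E_{\ge n+1}Pf=\mathbb Ef=0$. Hence
$$1-\|Pf\|^2\ge\prod_{j=2}^n(1-\rho_j^2).\qquad\blacksquare$$

**Proof of (b).** For $J=\{j_1,\dots,j_t\}$ we claim that
$$1-\rho(I,J\mid S)^2\ge\prod_{q=1}^t\Big(1-\rho\big(I,\{j_q\}\mid S\cup\{j_1,\dots,j_{q-1}\}\big)^2\Big).\tag{4}$$
This is trivial if $\rho(I,J\mid S)=0$. Otherwise take $\alpha$ and $h$ extremal in (1), with $\mathbb E_\alpha h=0$. Let $g$ be $h(X_I)\mathbf 1\{X_S=\alpha\}$, scaled to norm one. Then $E_Sg=0$ and $\|E_{J\cup S}\,g\|=\rho(I,J\mid S)$. Applying (3) to $g$ while adding $j_1,\dots,j_t$ to $S$ one at a time gives (4).

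Now take $I=\{j\}$, $J=[j-1]$ and $S=\{j+1,\dots,n\}$. Since $|S|=n-j$, (4) gives
$$1-\rho_j^2\ge\prod_{p=0}^{j-2}(1-\varepsilon_{n-j+p}^2).$$
Substitute this into (a). $\blacksquare$

## 4. Companion results and sharpness

### Coloured walks

Apply (4) once more to each of its own factors, using the symmetry of $\rho$ to split $I$. For $\vec\varepsilon$-product $\pi$ this gives
$$\rho(I,J\mid S)^2\le1-\prod_{p=0}^{|I|-1}\prod_{q=0}^{|J|-1}\big(1-\varepsilon_{|S|+p+q}^2\big).$$
This is the general coloured-walk theorem of [AP, §3].

### Entropy contraction

Write $\operatorname{Ent}h=\mathbb E[h\log h]-\mathbb Eh\log\mathbb Eh$. For $j<n$, let $\eta_j$ be the largest number in $[0,1]$ such that
$$\operatorname{Ent}_\alpha\big(\mathbb E_\alpha[h(X_{>j})\mid X_j]\big)\le(1-\eta_j)\operatorname{Ent}_\alpha\big(h(X_{>j})\big)\tag{5}$$
for all $h\ge0$ and all possible values $\alpha$ of $X_{<j}$. This is the parameter $\eta^{[j+1,n]\to j}$ of [AP], written in terms of densities. Their entropy theorem states that every distribution $\mu$ on the support of $\pi$ satisfies
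$$D(\mu P\,\|\,\pi)\le\Big(1-\prod_{j=1}^{n-1}\eta_j\Big)D(\mu\,\|\,\pi).$$

*Proof.* Put $H(g)=\mathbb E[g\log g]$ and $f=\mu/\pi$. The density of $\mu P$ is $u=Q_n\cdots Q_1f$.

The function $g=Q_j\cdots Q_1f$ does not depend on $X_j$. It satisfies $H(g)\le H(f)$ by Jensen's inequality, and $E_{\le j}g=E_{\le j}u$ by the tower property. Applying (5) to $g$ and averaging over $\alpha$ gives
$$H(E_{\le j}u)-H(E_{\le j-1}u)\le(1-\eta_j)\big(H(f)-H(E_{\le j-1}u)\big).$$
Thus $d_j=H(f)-H(E_{\le j}u)$ satisfies $d_j\ge\eta_jd_{j-1}$. Chain these inequalities, noting that $d_0=D(\mu\|\pi)$ and $d_{n-1}=D(\mu\|\pi)-D(\mu P\|\pi)$. $\blacksquare$

### Sharpness

*For any $r_2,\dots,r_n\in[0,1)$, there is a law with $\rho_j=r_j$ for all $j$ and with equality in Theorem 1(a).*

*Proof.* Let $X_1$ be a uniform sign, and let $X_j=B_jX_1$ for $j\ge2$. Here the $B_j$ are Bernoulli variables with means $r_j^2$, independent of each other and of $X_1$.

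Condition on $X_{>j}=\alpha$, and let $h(X_{<j})$ have conditional mean zero. Then $\mathbb E_\alpha[h\mid X_j]=B_j\,\mathbb E_\alpha[h\mid X_1]$, whose variance is at most $r_j^2\operatorname{Var}_\alpha h$. Equality holds when $\alpha$ is all zeros and $h=X_1$. So $\rho_j=r_j$.

For $f=X_1$ we have $Pf=Q_1f=X_1\max_jB_j$. Hence $\|Pf\|^2=1-\prod_j(1-r_j^2)$. $\blacksquare$

## 5. The printed forms of part (b)

For $\vec\varepsilon$-product $\pi$, the theorem in [AP] prints the following two inequalities as equivalent:
$$\sigma^2\le1-\prod_{j=2}^n\prod_{p=0}^{j-2}(1-\varepsilon_p^2),\tag{6}$$
$$1-\sigma\ge1-\sqrt{1-\prod_{j=2}^n\prod_{p=0}^{j-2}(1-\varepsilon_p)^2}.\tag{7}$$
Both appear to be misprints of Theorem 1(b). When all the $\varepsilon_k$ are equal, (6) coincides with Theorem 1(b).

### Inequality (6) is false in general

Let $\pi$ be uniform on $\{0,e_1,\dots,e_n\}\subset\{0,1\}^n$. This is the hard-core model on the complete graph, a standard test case for scans (see [GM]).

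Pinning a coordinate to $1$ makes all the others constant. After pinning $k$ coordinates to $0$, any two remaining coordinates have correlation $-1/(n-k)$. Every function of a binary variable is affine, so $\pi$ is $\vec\varepsilon$-product with $\varepsilon_k=1/(n-k)$.

For $n=3$, inequality (6) would give
$$\sigma^2\le1-(8/9)^2(3/4)=11/27.$$
The operator $Q_i$ averages the values at $0$ and $e_i$ and leaves the other values alone. Listing values at $(0,e_1,e_2,e_3)$, we have
$$f=(3,-5,-1,3)\xrightarrow{Q_3}(3,-5,-1,3)\xrightarrow{Q_2}(1,-5,1,3)\xrightarrow{Q_1}(-2,-2,1,3).$$
Since $f$ has mean zero, $\sigma^2\ge18/44=9/22>11/27$.

### Inequality (7) is true as printed

It follows from a stronger bound in which each $\varepsilon_k$ appears in only one factor.

**Theorem 2.** *If $\pi$ is $\vec\varepsilon$-product, then*
$$\frac{1-\sigma}{1+\sigma}\ge\prod_{k=0}^{n-2}\frac{1-\varepsilon_k}{1+\varepsilon_k}.$$

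To deduce (7), note that $1-x^2\ge\frac{1-x}{1+x}\ge(1-x)^2$ on $[0,1]$. So Theorem 2 gives $1-\sigma^2\ge\prod_k(1-\varepsilon_k)^2$. This is the factor $j=n$ of the double product in (7), and the other factors are at most one.

The proof is suggested by Schur's algorithm for bounded analytic functions [S].

*Proof.* The claim is trivial if $\pi$ is a point mass or some $\varepsilon_k=1$. By increasing any zero parameters and taking a limit, we may assume $0<\varepsilon_k<1$ for all $k$.

Let $Q_{[a,b]}=E_{[n]\setminus\{a,\dots,b\}}$, and consider the sliding-window sweeps
$$P_m=Q_{[1,m]}Q_{[2,m+1]}\cdots Q_{[n-m+1,n]}.$$
Let $s_m$ be the norm of $P_m$ on mean-zero functions, so $s_1=\sigma$ and $s_n=0$. By downward induction on $m$, it suffices to show that if $s_{m+1}<1$ and $\varepsilon=\varepsilon_{n-m-1}$, then
$$\frac{1-s_m}{1+s_m}\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{1-s_{m+1}}{1+s_{m+1}}.\tag{8}$$

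For $1\le i\le n-m$, put
$$R_i=Q_{[i,i+m]},\qquad D_i=Q_{[i,i+m-1]}Q_{[i+1,i+m]}-R_i.$$
With $S=[n]\setminus\{i,\dots,i+m\}$ and $g=E_{S\cup\{i\}}f$, we have $D_if=E_{S\cup\{i+m\}}g-E_Sg$. By Pythagoras and (2), $\|D_i\|\le\varepsilon$. The tower property gives $R_iD_i=D_iR_i=0$.

Pass to complex-valued functions, which does not change these operator norms. The operator
$$T_i(z)=R_i+zD_i/\varepsilon$$
acts as the identity on the range of $R_i$ and as $zD_i/\varepsilon$ on its orthogonal complement, which it preserves. It is therefore a contraction for $|z|\le1$. Moreover,
$$T_1(0)\cdots T_{n-m}(0)=P_{m+1},\qquad T_1(\varepsilon)\cdots T_{n-m}(\varepsilon)=P_m,$$
where the second identity uses $Q_{[a,b]}^2=Q_{[a,b]}$.

Choose real mean-zero unit vectors $u,v$ with $\mathbb E[u\,P_mv]=s_m$, and set
$$\varphi(z)=\mathbb E\big[u\;T_1(z)\cdots T_{n-m}(z)v\big].$$
This polynomial has modulus at most one on the unit disc, and $\varphi(\varepsilon)=s_m$. The number $a=\varphi(0)$ is real, with $|a|\le s_{m+1}<1$.

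The function $\psi=(\varphi-a)/(1-a\varphi)$ is holomorphic on the disc, has modulus at most one, and vanishes at $0$. Schwarz's lemma gives $|\psi(z)|\le|z|$. At $z=\varepsilon$ this yields $s_m\le(a+\varepsilon)/(1+a\varepsilon)$, or equivalently
$$\frac{1-s_m}{1+s_m}\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{1-a}{1+a}.$$
Since $a\le s_{m+1}$, (8) follows. $\blacksquare$

Neither of Theorems 1(b) and 2 dominates the other. For fixed $n\ge3$ and all $\varepsilon_k=\varepsilon\to0$, their bounds on $\sigma$ are asymptotic to $\sqrt{\binom n2}\,\varepsilon$ and $(n-1)\varepsilon$ respectively. In the hard-core example, Theorem 1(b) gives only $1-\sigma^2\ge(n+1)2^{-n}$, while Theorem 2 gives $1-\sigma\ge2/(n(n+1))$.
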